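\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vt}{\vartheta}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ass}[1]{\par\medskip\noindent ASSUMPTION #1:\ }

\title{Efficient contrast estimation for the drift, volatility and jump parameters of an ergodic jump diffusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
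We study a discretely observed multidimensional ergodic jump diffusion whose drift, volatility and L\'evy measure depend on unknown parameters. We construct a contrast function whose minimizer estimates all of them jointly and efficiently. The sampling step may tend to zero arbitrarily slowly, and the activity of the small jumps is unrestricted. Efficiency rests on the local asymptotic normality of the discrete observations, which we prove in the same generality. Without a rate condition on the step, earlier estimators covered either the drift alone, or the drift and the volatility for finite activity. Local asymptotic normality for the three groups of parameters was known for finite activity and fast sampling. We also give explicit and simulated versions of the contrast that remain efficient for infinite activity.
\end{abstract}

\section{Introduction}
Many quantities fluctuate continuously and also undergo sudden changes. Asset prices are the classical example (Merton, 1976), and jump diffusions are the usual model for them. This paper concerns the estimation of $\vt=(\theta,\sigma)$ in the $d$-dimensional equation
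\begin{equation}\label{model}
X_t=X_0+\int_0^t b(\theta,X_s)\,ds+\int_0^t a(\sigma,X_s)\,dW_s+\int_0^t\!\!\int\gamma(X_{s-})z\,\tilde\mu(ds,dz),
\end{equation}
where $W$ is a Brownian motion and $\tilde\mu$ is a compensated Poisson measure with L\'evy measure $F_\theta$. The data are $X_{t_0},\dots,X_{t_n}$. The largest step $\Delta_n$ tends to zero and the horizon $t_n$ tends to infinity.

The likelihood of such data is not explicit. Replacing it by the likelihood of the Euler scheme creates a bias, which is negligible only if $\Delta_n$ decreases fast enough. For continuous diffusions this restriction has been removed. Kessler (1997) allows any polynomial decay of $\Delta_n$, and martingale estimating functions (Bibby \& S\o rensen, 1995) can be made efficient at high frequency (S\o rensen, 2024). Gobet (2002) proves local asymptotic normality (LAN) with no condition on the speed of $\Delta_n$.

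With jumps, the threshold estimators of Shimizu \& Yoshida (2006), Shimizu (2006) and Gloter, Loukianova \& Mai (2018) all need conditions linking $n$ and $\Delta_n$. Amorino \& Gloter (2020) removed these conditions for a scalar drift parameter in dimension one, by centering the truncated increments exactly. They assume that the volatility and the L\'evy measure are known, and that the latter has a density bounded by $c|z|^{-1-\alpha}$ with $\alpha<2$. Amorino \& Gloter (2021) add a volatility parameter, for a known and \emph{finite} L\'evy measure and steps of comparable lengths. They leave the efficiency of the joint estimator open, for lack of a LAN theorem. In both papers, explicit approximations of arbitrary order are given for finite activity only. Recently Cheng (2026) estimated drift and volatility with an unspecified locally stable L\'evy measure of index in $(1,8/5)$, when the volatility does not depend on $X$ and under conditions that include $n\Delta_n^2\to0$.

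Lower bounds are also incomplete. Kohatsu-Higa, Nualart \& Tran (2017) prove LAN for a drift parameter and compound Poisson jumps, and state the case of a general L\'evy process as open. Jakobsen \& S\o rensen (2019) conjecture the joint information matrix for finite activity. Ogihara \& Uehara (2023) prove the joint LAN property for additive compound Poisson jumps, under a balance condition which, in the arXiv version, is stronger than $n\Delta_n^2\to0$. For the volatility alone, see A\"it-Sahalia \& Jacod (2007, 2008) on L\'evy processes and Tran \& Ngo (2023) on a fixed time interval.

Our main result is an estimator such that
\[
\big(\sqrt{t_n}(\hat\theta_n-\theta_0),\sqrt n(\hat\sigma_n-\sigma_0)\big)\xrightarrow{\ \mathrm{law}\ }N(0,I^{-1}),
\]
together with the LAN property with the same matrix $I$. Neither statement requires a rate for $\Delta_n\to0$. The L\'evy measure may be singular, asymmetric, and of Blumenthal--Getoor index $2$. It may contain unknown parameters, provided their score is square integrable. The setting of Amorino \& Gloter (2020) is a special case, and even there several of their hypotheses disappear (Remark \ref{R:compare}).

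The proofs rest on one inequality, Theorem \ref{T:score}. It gives the derivative of $\E^\vt_x f(X_h)$ with respect to $\vt$, with an error controlled by the $L^2$ norm of $f(X_h)$. No derivative of $f$ enters the error, so sharp thresholds cost nothing, and the inequality also yields the Hellinger differentiability of the transition laws. We prove it by energy estimates for the carr\'e du champ, a technique from semigroup theory (Bakry, Gentil \& Ledoux, 2014). It needs neither density bounds nor Malliavin calculus. The exact centering of truncated statistics comes from the works of Bibby \& S\o rensen, A\"it-Sahalia \& Jacod and Amorino \& Gloter cited above. The passage from Hellinger differentiability to LAN is due to Le Cam and to Jeganathan (1982), and it is also the route of Ogihara \& Uehara.

Section \ref{S:model} lists the assumptions. Section \ref{S:main} defines the estimator and states the results. Section \ref{S:practical} gives computable versions of the contrast, and Section \ref{S:examples} gives examples. The limit theorems are stated in Section \ref{S:limit} and used in Section \ref{S:proofs} to prove the statistical results. The Appendix proves Theorem \ref{T:score} and the limit theorems.

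\section{Model, assumptions}\label{S:model}
The parameter $\vt=(\theta,\sigma)$ lies in a compact convex set $\Theta\subset\R^p\times\R^q$, and its true value $\vt_0$ is an interior point. The case $q=0$ is that of a known volatility. In \eqref{model}, $W$ has dimension $d_1$, $\mu$ is a Poisson measure on $\R_+\times(\R^{d_2}\setminus\{0\})$ with intensity $dt\,F_\theta(dz)$, and $\tilde\mu=\mu-dt\,F_\theta(dz)$. The variables $X_0,W,\mu$ are independent, and the law of $X_0$ does not depend on $\vt$.

We write $\E^\vt_x$ for the expectation with parameter $\vt$ and $X_0=x$, and we keep $\PP,\E$ for the observed process, whose parameter is $\vt_0$. We set $A=aa^\top$ and $M:M'=\tr(M^\top M')$. The symbol $R(x)$ stands for a bound of the form $C(1+|x|)^C$, and $\omega$ for a nondecreasing function with $\omega(0+)=0$. Both may change from line to line. They never depend on the parameter, on the step or on $n$.

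\subsection{Assumptions}
\ass{1 (Smoothness)}\emph{The functions $b,a,\gamma$ are $C^2$ in $x$, and their first and second $x$-derivatives are bounded on $\Theta\times\R^d$. The parameter derivatives $\dot b=\partial_\theta b$ and $\dot a=\partial_\sigma a$ exist and are $C^2$ in $x$. They and their first two $x$-derivatives are bounded by $R(x)$, and $\dot b,\dot a$ are Lipschitz in the parameter with constant $R(x)$.}

\ass{2 (Non-degeneracy)}\emph{$A(\sigma,x)\ge\lambda\,\Id$ for some constant $\lambda>0$.}

\ass{3 (Jumps)}\emph{$F_\theta(dz)=\rho(\theta,z)F(dz)$, where $\int|z|^kF(dz)<\infty$ for every $k\ge2$, and one of the following holds.}
\begin{itemize}
\item[(a)] \emph{The L\'evy measure is known: $\rho\equiv1$. We then put $\ell=\bar\ell=0$.}
\item[(b)] \emph{$\gamma^\top\gamma\ge\lambda\,\Id$, $0<\rho\le1$, and $\ell=\nabla_\theta\log\rho$ satisfies, for some function $\bar\ell$,}
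\[
|\ell(\theta,z)|\le\bar\ell(z),\qquad|\ell(\theta,z)-\ell(\theta',z)|\le\bar\ell(z)|\theta-\theta'|,\qquad\int(1+|z|)\,\bar\ell(z)^2F(dz)<\infty .
\]
\emph{The functions $\ell(\theta,\cdot)$ and $\bar\ell$ are locally Lipschitz on $\R^{d_2}\setminus\{0\}$, uniformly in $\theta$.}
\end{itemize}
The moment condition restricts only the large jumps. The bound $\rho\le1$ means that $F$ is chosen to dominate the family.

\ass{4 (Ergodicity)}\emph{$\sup_t\E|X_t|^k<\infty$ for all $k>0$. There is a probability $\pi$ such that $t^{-1}\int_0^tg(X_s)ds\to\pi(g)$ in probability for every bounded Lipschitz $g$.}

\ass{5 (Identifiability)}\emph{If $F_\theta=F_{\theta_0}$, and if $b(\theta,x)=b(\theta_0,x)$ and $A(\sigma,x)=A(\sigma_0,x)$ for $\pi$-almost every $x$, then $\vt=\vt_0$.}

\medskip
To define the information, put
\[
B(\theta,x)=\dot b(\theta,x)-\gamma(x)\int z\,\ell(\theta,z)^\top F_\theta(dz),\qquad H_j(\sigma,x)=A^{-1}(\partial_{\sigma_j}A)A^{-1},
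\]
\begin{equation}\label{info}
J(\vt,x)=\diag\Big(B^\top A^{-1}B+\int\ell\ell^\top dF_\theta,\ \big(\tfrac12\tr(H_jAH_kA)\big)_{j,k\le q}\Big),\qquad I=\int J(\vt_0,x)\,\pi(dx).
\end{equation}
\ass{6}\emph{The matrix $I$ is invertible.}

\medskip
We have $|\nabla_\theta\rho|\le\bar\ell$, and $\nabla_\theta\rho=\ell\rho$ is Lipschitz in $\theta$ with constant $\bar\ell+\bar\ell^2$. Hence $B$, $A^{-1}$ and $H_j$ are bounded by $R(x)$ and are Lipschitz in $\vt$ with constant $R(x)$. By dominated convergence,
\begin{equation}\label{Jcont}
|J(\vt,x)-J(\vt',x)|\le R(x)\,\omega(|\vt-\vt'|).
\end{equation}
We shall use the following standard bounds, in which $L_t=\int_0^t\int z\,\tilde\mu(ds,dz)$.

\begin{lemma}\label{L:moments}
Under Assumptions 1 and 3, for $h\le1$ and $k\ge2$ we have $\E^\vt_x|X_h-x|^k\le R(x)h$. Moreover
\[
X_h-x=a(\sigma,x)W_h+\gamma(x)L_h+\varrho_h,\qquad \E_x^\vt|\varrho_h|^2\le R(x)h^2 .
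\]
\end{lemma}
The first bound follows from the inequalities of Burkholder--Davis--Gundy, Kunita and Gronwall. The second follows from the first and It\^o's isometry. In particular, if $|\nabla g|$ has polynomial growth, then $\E_x^\vt|g(X_h)-g(x)|^2\le R(x)h$.

\subsection{Sampling and ergodic averages}
Let $0=t_0<\dots<t_n$ be deterministic times depending on $n$. Put $h_i=t_{i+1}-t_i$, $\Delta_n=\max_ih_i$ and $\Delta_iX=X_{t_{i+1}}-X_{t_i}$. Sums over $i$ run from $0$ to $n-1$.

\ass{S}\emph{$\Delta_n\to0$ and $t_n\to\infty$. If $q\ge1$, we also require}
\begin{equation}\label{S2}
\frac1n\sum_ig(X_{t_i})\xrightarrow{\ \PP\ }\pi(g)\quad\text{for every bounded Lipschitz }g .
\end{equation}
Condition \eqref{S2} prevents the observations from piling up in a bounded time window, in which case the information on $\sigma$ would in general be random. It does not constrain the speed of $\Delta_n$.

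\begin{lemma}\label{L:sampling}
Suppose that Assumptions 1, 3 and 4 hold, $\Delta_n\to0$ and $t_n\to\infty$. Then \eqref{S2} holds for equidistant times. It also holds if $\sup_t\#\{i:t_i\in[t,t+1]\}=o(n)$ and, for every bounded Lipschitz $g$, $\E_x^{\vt_0}g(X_t)\to\pi(g)$ locally uniformly in $x$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The first case is Proposition \ref{P:LLN}(i) below. In the second, let $\pi(g)=0$ and expand $\E(\sum_ig(X_{t_i}))^2$. For fixed $M$, there are $o(n^2)$ pairs with $|t_i-t_j|\le M$. The other terms are uniformly small when $M$ is large, by the Markov property and the tightness of $(X_t)_{t\ge0}$.
\end{proof}
Sufficient conditions for these ergodic properties are given by Masuda (2007).

\section{Construction of the estimator and main results}\label{S:main}
\subsection{Construction of the estimator}
We first identify the approximate score of one transition. Under $\E_x^\vt$, and for a step $h$, let $N=a(\sigma,x)W_h/\sqrt h$ and
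\begin{equation}\label{score}
S^\vt=\begin{pmatrix}B^\top A^{-1}N+h^{-1/2}\int_0^h\int\ell(\theta,z)\,\tilde\mu(ds,dz)\\[3pt]
\frac12\big(N^\top H_jN-\tr(H_jA)\big)_{j\le q}\end{pmatrix},
\end{equation}
with all coefficients evaluated at $(\vt,x)$. This vector is centered and has covariance $J(\vt,x)$. Let $\Lambda_h=\diag(\sqrt h\,\Id_p,\Id_q)$.

\begin{theorem}\label{T:score}
Suppose that Assumptions 1 to 3 hold. Let $h\in(0,1]$, $\vt,\vt'\in\Theta$, $\vt_s=\vt+s(\vt'-\vt)$ and $u=\Lambda_h(\vt'-\vt)$. For every bounded Borel function $f$,
\begin{equation}\label{key}
\Big|\E_x^{\vt'}f(X_h)-\E_x^{\vt}f(X_h)-\int_0^1\E_x^{\vt_s}\big[f(X_h)\,u\cdot S^{\vt_s}\big]ds\Big|\le R(x)\,h^{1/4}|u|\int_0^1\big(\E_x^{\vt_s}f^2(X_h)\big)^{1/2}ds ,
\end{equation}
where $R$ does not depend on $f$.
\end{theorem}

The vector $S^\vt$ is not observed, so we imitate it by a function of the increment. Fix a bounded Lipschitz map $\tau:\R^d\to\R^d$ with $|\tau(y)-y|\le C|y|^2$. Fix also a smooth $\varphi:\R^{d_2}\to[0,1]$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Given thresholds $\epsilon_h>0$ and $r_h\ge1$, set
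\[
\xi_h(y)=\frac{\epsilon_h}{\sqrt h}\,\tau\Big(\frac y{\epsilon_h}\Big),\qquad\chi_r(z)=\varphi(z/r)\big(1-\varphi(rz)\big),\qquad\gamma^+=(\gamma^\top\gamma)^{-1}\gamma^\top .
\]
For $\eta\in\Theta$, with all coefficients and $\ell$ evaluated at the parameter $\eta$, define
\begin{equation}\label{psi}
\psi_h(\eta,x,y)=\begin{pmatrix}B^\top A^{-1}\xi_h(y)+h^{-1/2}(\ell\chi_{r_h})(\gamma^+(x)y)\\[3pt]
\frac12\big(\xi_h(y)^\top H_j\,\xi_h(y)-\tr(H_jA)\big)_{j\le q}\end{pmatrix},
\qquad m_h(\eta,\vt,x)=\E_x^\vt\,\psi_h(\eta,x,X_h-x).
\end{equation}
In case (a) the term containing $\ell$ is absent. In case (b), let $\kappa(r)\ge r$ be a nondecreasing bound for the sup norms and the Lipschitz constants of the functions $\ell(\theta,\cdot)\chi_r$ and $\bar\ell\chi_r$.

\ass{$A_\epsilon$}\emph{As $h\to0$, $\epsilon_h\to0$ and $\epsilon_h/\sqrt h\to\infty$. If $q\ge1$, then $h^{-1}\int(|z|\wedge\epsilon_h)^4F(dz)\to0$. In case (b), $r_h\to\infty$ and $h^{1/24}\kappa(r_h)\to0$.}

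\begin{remark}\label{R:threshold}
This is a rule for choosing the thresholds, and it can always be met. It suffices to let $r_h$ grow slowly. For $\epsilon_h$, note that $v(h)=\int(|z|\wedge h^{1/4})^2F(dz)$ tends to zero, and take $\epsilon_h=\sqrt h\,(h+v(h))^{-1/4}$. Then $\epsilon_h\le h^{1/4}$ and $h^{-1}\int(|z|\wedge\epsilon_h)^4dF\le v(h)^{1/2}$.

The usual choice $\epsilon_h=h^\beta$ is allowed for every $\beta\in(0,\frac12)$ if $q=0$. If $q\ge1$ and $\int(|z|\wedge1)^\alpha dF<\infty$ for some $\alpha\in[0,2)$, it is allowed for $\beta\in(\frac1{4-\alpha},\frac12)$.
\end{remark}

The argument $\eta$ will be replaced by a preliminary estimator, which only has to be consistent. We obtain one from the symbol of the process,
\[
Q(\vt,x)(u)=\ii u\cdot b(\theta,x)-\tfrac12u^\top A(\sigma,x)u+\int\big(e^{\ii u\cdot\gamma(x)z}-1-\ii u\cdot\gamma(x)z\big)F_\theta(dz).
\]
We view it as an element of $\mathbb H=L^2(\R^d,e^{-|u|^2}du;\mathbb C)$, regarded as a real Hilbert space. With $e_i(u)=e^{\ii u\cdot\Delta_iX}-1$, let
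\begin{equation}\label{prelim}
\bar\vt_n\in\arg\min_\Theta V_n,\qquad V_n(\vt)=\sum_ih_i^{-1}\|e_i-h_iQ(\vt,X_{t_i})\|_{\mathbb H}^2 .
\end{equation}
Finally put $D_n=\diag(t_n^{-1/2}\Id_p,n^{-1/2}\Id_q)$ and $D_{n,i}=D_n\Lambda_{h_i}$.

\begin{definition}
The contrast function is
\[
U_n(\vt)=|G_n(\vt)|^2+|\vt-\bar\vt_n|^2,\qquad
G_n(\vt)=\sum_iD_{n,i}\big[\psi_{h_i}(\bar\vt_n,X_{t_i},\Delta_iX)-m_{h_i}(\bar\vt_n,\vt,X_{t_i})\big].
\]
The estimator $\hat\vt_n=(\hat\theta_n,\hat\sigma_n)$ is a measurable minimizer of $U_n$ over $\Theta$.
\end{definition}
A minimizer exists because $U_n$ is continuous, by Theorem \ref{T:score}. The second term of $U_n$ only serves to discard distant zeros of $G_n$.

\subsection{Main results}
\begin{theorem}[Consistency]\label{T:cons}
Under Assumptions 1 to 6, S and $A_\epsilon$, both $\bar\vt_n$ and $\hat\vt_n$ converge to $\vt_0$ in probability.
\end{theorem}

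The next two results involve the martingale sum
\begin{equation}\label{Zn}
Z_n=\sum_i\zeta_{n,i}(X_{t_i},\Delta_iX),\qquad\zeta_{n,i}(x,y)=D_{n,i}\big[\psi_{h_i}(\vt_0,x,y)-m_{h_i}(\vt_0,\vt_0,x)\big].
\end{equation}

\begin{theorem}[Asymptotic normality]\label{T:AN}
Under Assumptions 1 to 6, S and $A_\epsilon$,
\[
\big(\sqrt{t_n}(\hat\theta_n-\theta_0),\ \sqrt n(\hat\sigma_n-\sigma_0)\big)=I^{-1}Z_n+o_\PP(1)\xrightarrow{\ \mathrm{law}\ }N(0,I^{-1}).
\]
\end{theorem}

\begin{theorem}[Local asymptotic normality]\label{T:LAN}
Let $P_n^\vt$ be the law of $(X_{t_0},\dots,X_{t_n})$ for the parameter $\vt$. Suppose that Assumptions 1 to 4 and S hold, and define $Z_n$ with any thresholds satisfying $A_\epsilon$. Then, for every $u\in\R^{p+q}$,
\[
\log\frac{dP_n^{\vt_0+D_nu}}{dP_n^{\vt_0}}=u\cdot Z_n-\tfrac12u^\top Iu+o_\PP(1),\qquad Z_n\xrightarrow{\ \mathrm{law}\ }N(0,I).
\]
\end{theorem}

\begin{remark}[Efficiency]
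By Theorems \ref{T:AN} and \ref{T:LAN} and Le Cam's third lemma, $D_n^{-1}(\hat\vt_n-\vt_0-D_nu)$ converges in law to $N(0,I^{-1})$ under $P_n^{\vt_0+D_nu}$, for every $u$. Thus $\hat\vt_n$ is regular and attains the bound of the convolution theorem (van der Vaart, 1998, Chapters 6--8).
\end{remark}

\begin{remark}\label{R:compare}
Take $d=p=1$, $q=0$ and case (a). Assumptions 1 to 8 of Amorino \& Gloter (2020) then imply our Assumptions 1 to 6; the ergodicity comes from their Lemma 2. Theorem \ref{T:AN} gives their limit law, with $I=\pi(\dot b^2/a^2)$. It does so without a L\'evy density, without the bound $c|z|^{-1-\alpha}$, without a lower bound on $|\gamma|$, and without the condition $n\Delta_n=O(t_n)$. The restriction $\beta<1/3$ for $\alpha\ge1$ also disappears. In this case Assumption S asks only that $\Delta_n\to0$ and $t_n\to\infty$.
\end{remark}

\section{Practical implementation of the contrast}\label{S:practical}
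The only quantity in $U_n$ that is not explicit is $m_h$. Throughout this section the assumptions of Theorem \ref{T:AN} are in force.

\subsection{Approximate contrast function}
Let $\Theta_n\subset\Theta$ be compact sets with $\sup_{\vt\in\Theta}\operatorname{dist}(\vt,\Theta_n)=o(n^{-1/2})$. One may take $\Theta$ itself or a finite grid. Let $\widetilde G_n$ be obtained from $G_n$ by replacing $m$ with an approximation $\widetilde m$, and let $\widetilde\vt_n$ minimize $|\widetilde G_n(\vt)|^2+|\vt-\bar\vt_n|^2$ over $\Theta_n$.

\begin{proposition}\label{P:approx}
If $\sup_{\Theta_n}|\widetilde G_n-G_n|=o_\PP(1)$, then $D_n^{-1}(\widetilde\vt_n-\vt_0)=I^{-1}Z_n+o_\PP(1)$. In particular $\widetilde\vt_n$ is efficient.
\end{proposition}

\subsection{Explicit contrast for infinite activity}
The generator of \eqref{model} is
\[
\LL_\vt f(y)=b\cdot\nabla f(y)+\tfrac12A:\nabla^2f(y)+\int\big(f(y+\gamma(y)z)-f(y)-\gamma(y)z\cdot\nabla f(y)\big)F_\theta(dz).
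\]
Following Kessler (1997), we iterate it.

\begin{proposition}\label{P:explicit}
Let $\epsilon_h=h^\beta$ with $\beta$ as in Remark \ref{R:threshold}, and let $k\ge1$. Suppose that $b,a,\gamma$ are $C^{2k}$ in $x$ with derivatives bounded by $R(x)$, and that $\tau\in C_b^{2k+2}$. In case (b), suppose also that the $C_b^{2k+2}$ norm of $\ell(\theta,\cdot)\chi_{r_h}$ is $O(h^{-1/2})$ uniformly in $\theta$. Put
\[
\widetilde m_h(\eta,\vt,x)=\sum_{j=0}^k\frac{h^j}{j!}\,\LL_\vt^j\big[\psi_h(\eta,x,\cdot-x)\big](x).
\]
If $n\Delta_n^{2k(1-2\beta)}\to0$, then Proposition \ref{P:approx} applies.
\end{proposition}
For smooth models, every polynomial decay of $\Delta_n$ is therefore covered by an explicit contrast. This holds for every jump activity if $q=0$, and for every index below $2$ if $q\ge1$. The formula involves iterated integrals against $F_\theta$, which the oscillating kernels of Amorino \& Gloter avoid when the activity is finite.

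\subsection{Simulated contrast}
If increments of $L$ can be simulated, no extra smoothness and no rate for $\Delta_n$ are needed.

\begin{proposition}\label{P:MC}
Let $\Theta_n$ be finite. For $\vt\in\Theta_n$, replace $m_{h_i}(\bar\vt_n,\vt,X_{t_i})$ by the average of $\psi_{h_i}(\bar\vt_n,X_{t_i},\cdot)$ over $N_n$ simulated increments. Each increment is that of the Euler scheme with parameter $\vt$, started at $X_{t_i}$, with $K_n$ equal substeps on $[0,h_i]$. The simulations are independent given the data. If $K_n/n\to\infty$ and $N_n/\#\Theta_n\to\infty$, then Proposition \ref{P:approx} applies.
\end{proposition}
These sizes are far from economical, but they can be taken polynomial in $n$ however slowly $\Delta_n$ decreases.

\section{Examples and perspectives}\label{S:examples}
\subsection{Ornstein--Uhlenbeck process}
Consider $dX_t=(\theta_1X_t+\theta_2)dt+\sigma dW_t+dL_t$ with $\theta_1<0$ and $\sigma>0$ on $\Theta$. Let $F$ be any known L\'evy measure with moments of all orders $k\ge2$. It may have atoms, or be the measure $|z|^{-3}(\log|z|)^{-2}1_{\{|z|<1/2\}}dz$, which has index $2$. Assumptions 1 to 6 hold. Two solutions driven by the same noise approach each other exponentially fast, so Lemma \ref{L:sampling} also covers irregular times.

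Take $\tau=\sin$, in the spirit of the trigonometric statistics of Jacod \& Todorov (2014). With $\Psi(u)=\int(e^{\ii uz}-1-\ii uz)F(dz)$, the characteristic function of $X_h-x$ is
\[
\Phi(u)=\exp\Big(\ii u(\theta_1x+\theta_2)\frac{e^{\theta_1h}-1}{\theta_1}-\sigma^2u^2\frac{e^{2\theta_1h}-1}{4\theta_1}+\int_0^h\Psi(ue^{\theta_1s})\,ds\Big).
\]
Then $\E_x^\vt\xi_h=\epsilon_hh^{-1/2}\operatorname{Im}\Phi(1/\epsilon_h)$ and $\E_x^\vt\xi_h^2=\epsilon_h^2(1-\operatorname{Re}\Phi(2/\epsilon_h))/(2h)$. The exact contrast is thus explicit, and it estimates $(\theta_1,\theta_2,\sigma)$ efficiently for any decay of the step.

\subsection{Unknown jump parameters}
Assumption 3(b) covers Gaussian compound Poisson jumps with unknown intensity, mean and variance. One takes $F(dz)=Ce^{-cz^2}dz$ and $\bar\ell(z)=C(1+z^2)$. It also covers the tempered stable measures $e^{-\theta_3|z|}|z|^{-1-\alpha}dz$ and their one-sided versions, with known $\alpha\in(0,2)$ and unknown $\theta_3\ge\underline\theta>0$. There $\rho=e^{-(\theta_3-\underline\theta)|z|}$ and $\bar\ell(z)=|z|$.

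\subsection{Perspectives}
Our results are parametric, and $\gamma$ is known. The condition $\bar\ell\in L^2(F)$ excludes an unknown index or scale of stable-like small jumps, for which other rates of convergence are expected. We have not studied the finite-sample behaviour of the estimator.

\section{Limit theorems}\label{S:limit}
The results of this section are proved in Appendix \ref{A:limit}. Let $(\mathcal F_t)$ be the filtration generated by $X_0,W,\mu$. We write $\E_i=\E[\,\cdot\,|\mathcal F_{t_i}]$, $R_i=R(X_{t_i})$ and $w_i^2=h_i/t_n+1/n$. When $\Delta_n\to0$ and $t_n\to\infty$, Assumption 4 gives
\begin{equation}\label{weights}
|D_{n,i}u|\le w_i|u|,\qquad\sum_iw_i^2=2,\qquad\max_iw_i\to0,\qquad\sup_n\E\Big(\sum_iw_i^2R_i\Big)^k<\infty\quad(k\ge1).
\end{equation}

\begin{proposition}\label{P:LLN}
Suppose that Assumptions 1, 3 and 4 hold, $\Delta_n\to0$ and $t_n\to\infty$. Let $g$ be continuous with polynomial growth. Then, in probability, (i) $t_n^{-1}\sum_ih_ig(X_{t_i})\to\pi(g)$, and (ii) under \eqref{S2}, $n^{-1}\sum_ig(X_{t_i})\to\pi(g)$.
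\end{proposition}

The next result says that $\psi_h$ does imitate the score.

\begin{proposition}\label{P:psi}
Under Assumptions 1 to 3 and $A_\epsilon$, for all small $h$ and all $\eta,\eta',\vt\in\Theta$,
\begin{gather}
\big(\E_x^\vt|\psi_h(\eta,x,X_h-x)-S^\vt|^2\big)^{1/2}\le R(x)\big(\omega(h)+|\eta-\vt|\big),\label{psi1}\\
|\psi_h(\eta,x,y)-\psi_h(\eta',x,y)|\le K_h(x,y)|\eta-\eta'|,\quad\text{where }\ \E_x^\vt K_h(x,X_h-x)^2\le R(x).\label{psi2}
\end{gather}
\end{proposition}

\begin{proposition}\label{P:CLT}
Suppose that Assumptions 1 to 4, S and $A_\epsilon$ hold. Let $\delta>0$ and $\delta_n\to0$. Write $\zeta=\zeta_{n,i}(x,X_{h_i}-x)$, and take $S^\vt$ with step $h_i$. Uniformly in $i$, $x$ and $|\vt-\vt_0|\le\delta_n$,
\begin{equation}\label{lind}
\E_x^\vt|\zeta-D_{n,i}S^\vt|^2+\E_x^\vt\big[|\zeta|^21_{\{|\zeta|>\delta\}}\big]\le w_i^2R(x)\,o(1).
\end{equation}
Moreover $\sum_i\E_i[\zeta_{n,i}\zeta_{n,i}^\top(X_{t_i},\Delta_iX)]\to I$ in probability, and $Z_n\to N(0,I)$ in law.
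\end{proposition}

The last result allows us to insert a random parameter in a martingale.

\begin{lemma}\label{L:equi}
Suppose that Assumption 4 holds. Let $Y_{n,i}(\eta)$, $\eta\in\Theta$, be $\mathcal F_{t_{i+1}}$-measurable random vectors with $Y_{n,i}(\vt_0)=0$. Suppose that $|Y_{n,i}(\eta)-Y_{n,i}(\eta')|\le K_{n,i}|\eta-\eta'|$, where $K_{n,i}$ is $\mathcal F_{t_{i+1}}$-measurable and $\E_iK_{n,i}^2\le w_i^2R_i$. Then
\[
\sup_{\eta\ne\vt_0}|\eta-\vt_0|^{-1/2}\Big|\sum_i\big(Y_{n,i}(\eta)-\E_iY_{n,i}(\eta)\big)\Big|=O_\PP(1).
\]
\end{lemma}

\section{Proof of main results}\label{S:proofs}
\subsection{Development of $m_h$ and of $G_n$}
\begin{lemma}\label{L:linear}
Suppose that Assumptions 1 to 4, S and $A_\epsilon$ hold, and that $\bar\vt_n\to\vt_0$ in probability. Let $\vt_n$ be any random sequence in $\Theta$ that tends to $\vt_0$ in probability, and put $u_n=D_n^{-1}(\vt_n-\vt_0)$. Then
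\[
G_n(\vt_n)=Z_n-Iu_n+o_\PP(1+|u_n|).
\]
\end{lemma}
\begin{proof}
Apply Theorem \ref{T:score} between $\vt_0$ and $\vt$ to each component of the bounded function $\psi=\psi_h(\eta,x,\cdot-x)$. By \eqref{psi1}, we have $\E_x^{\vt_s}|\psi(X_h)|^2\le R(x)$ and
\[
\big|\E_x^{\vt_s}[\psi(X_h)(S^{\vt_s})^\top]-J(\vt_s,x)\big|\le R(x)\big(\omega(h)+|\eta-\vt_s|\big).
\]
Together with \eqref{Jcont}, this gives the deterministic bound
\begin{multline*}
\big|m_h(\eta,\vt,x)-m_h(\eta,\vt_0,x)-J(\vt_0,x)\Lambda_h(\vt-\vt_0)\big|\\
\le R(x)\,|\Lambda_h(\vt-\vt_0)|\;\omega\big(h+|\eta-\vt_0|+|\vt-\vt_0|\big).
\end{multline*}
Take $\eta=\bar\vt_n$ and $\vt=\vt_n$, and note that $\Lambda_{h_i}(\vt_n-\vt_0)=D_{n,i}u_n$. Summing and using \eqref{weights}, we get
\[
G_n(\vt_n)=G_n(\vt_0)-\Big(\sum_iD_{n,i}J(\vt_0,X_{t_i})D_{n,i}\Big)u_n+o_\PP(|u_n|).
\]
Since $J$ is block diagonal, the matrix in parentheses tends to $I$ by Proposition \ref{P:LLN}. By \eqref{psi2}, Lemma \ref{L:equi} applies to
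\[
Y_{n,i}(\eta)=D_{n,i}\big[\psi_{h_i}(\eta,X_{t_i},\Delta_iX)-\psi_{h_i}(\vt_0,X_{t_i},\Delta_iX)\big].
\]
It gives $G_n(\vt_0)-Z_n=O_\PP(|\bar\vt_n-\vt_0|^{1/2})=o_\PP(1)$.
\end{proof}

\subsection{Consistency of the preliminary estimator}
By Assumptions 1 and 3, the quantity $R(x)(1+|u|^2)$ bounds $Q(\vt,x)(u)$, its gradient in $x$, and its Lipschitz constant in $\vt$. Dynkin's formula gives
\[
\E_ie_i(u)=\int_{t_i}^{t_{i+1}}\E_i\big[e^{\ii u\cdot(X_s-X_{t_i})}Q(\vt_0,X_s)(u)\big]ds .
\]
Hence $\|\E_ie_i-h_iQ(\vt_0,X_{t_i})\|_{\mathbb H}\le R_ih_i^{3/2}$ by Lemma \ref{L:moments}. Put $Q_i(\vt)=Q(\vt,X_{t_i})-Q(\vt_0,X_{t_i})$. Expanding the squares in \eqref{prelim}, we obtain, uniformly in $\vt$,
\[
\frac{V_n(\vt)-V_n(\vt_0)}{t_n}=\frac1{t_n}\sum_ih_i\|Q_i(\vt)\|_{\mathbb H}^2-\frac2{t_n}\sum_i\langle Q_i(\vt),e_i-\E_ie_i\rangle_{\mathbb H}+O_\PP(\Delta_n^{1/2}).
\]
Apply Lemma \ref{L:equi} to $t_n^{-1/2}\langle Q_i(\vt),e_i\rangle_{\mathbb H}$, with $K_{n,i}=t_n^{-1/2}R_i|\Delta_iX|$. It shows that the second term is $O_\PP(t_n^{-1/2})$ uniformly in $\vt$. By Proposition \ref{P:LLN}(i), the first term converges for each $\vt$ to
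\[
V(\vt)=\int\|Q(\vt,x)-Q(\vt_0,x)\|_{\mathbb H}^2\,\pi(dx).
\]
The convergence is uniform, because the Lipschitz constant of this term in $\vt$ is $O_\PP(1)$.

The function $V$ is continuous. Suppose that $V(\vt)=0$. By uniqueness in the L\'evy--Khintchine formula, for $\pi$-almost every $x$ the parameters $\vt$ and $\vt_0$ give the same $b$, the same $A$, and the same image of $F_\theta$ under $z\mapsto\gamma(x)z$. In case (b) this map is injective, so $F_\theta=F_{\theta_0}$; in case (a) this equality is trivial. Assumption 5 gives $\vt=\vt_0$. Since $\Theta$ is compact, it follows that $\bar\vt_n\to\vt_0$ in probability.

\subsection{Proof of Theorems \ref{T:cons} and \ref{T:AN} and of Proposition \ref{P:approx}}
It suffices to prove Proposition \ref{P:approx}, since $\hat\vt_n$ corresponds to $\Theta_n=\Theta$ and $\widetilde G_n=G_n$. By Proposition \ref{P:CLT}, $Z_n=O_\PP(1)$. Hence $\vt_0+D_nI^{-1}Z_n$ belongs to $\Theta$ with probability tending to one. Let $\vt_n^*$ be a point of $\Theta_n$ nearest to it. As $t_n\le n$ for large $n$, we have
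\[
D_n^{-1}(\vt_n^*-\vt_0)=I^{-1}Z_n+o_\PP(1).
\]
Lemma \ref{L:linear} gives $G_n(\vt_n^*)=o_\PP(1)$. By minimality,
\[
|\widetilde G_n(\widetilde\vt_n)|^2+|\widetilde\vt_n-\bar\vt_n|^2\le|\widetilde G_n(\vt_n^*)|^2+|\vt_n^*-\bar\vt_n|^2=o_\PP(1).
\]
Thus $\widetilde\vt_n$ is consistent and $G_n(\widetilde\vt_n)=o_\PP(1)$. We apply Lemma \ref{L:linear} again, now with $u_n=D_n^{-1}(\widetilde\vt_n-\vt_0)$, and find $Iu_n=Z_n+o_\PP(1+|u_n|)$. Since $I$ is invertible, this gives first $u_n=O_\PP(1)$ and then $u_n=I^{-1}Z_n+o_\PP(1)$. The limit law follows from Proposition \ref{P:CLT}. \qed

\subsection{Local asymptotic normality}
The following lemma turns an inequality such as \eqref{key} into a Hellinger expansion.

\begin{lemma}\label{L:hell}
Let $(P_s)_{s\in[0,1]}$ be a measurable family of probabilities on $\R^d$, and let $Y$ be a bounded Borel function with $P_sY^2\le c_2^2$ for all $s$. Suppose that, for all $s<t$ and all bounded Borel $f$,
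\begin{equation}\label{hyp}
\Big|P_tf-P_sf-\int_s^tP_r(fY)\,dr\Big|\le c_1\int_s^t(P_rf^2)^{1/2}dr .
\end{equation}
Then the $P_s$ have densities $p_s$ with respect to a common probability $\nu$, and for every $\delta>0$,
\[
\big\|\sqrt{p_1}-\sqrt{p_0}-\tfrac12Y\sqrt{p_0}\big\|_{L^2(\nu)}\le c_1+\delta(c_1+c_2)+\sup_s\big(P_s(Y^21_{\{|Y|>\delta\}})\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $c=c_1+c_2$. By \eqref{hyp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{crude}
|P_tf-P_sf|\le c\int_s^t(P_rf^2)^{1/2}dr .
\end{equation}
So $s\mapsto P_s$ is continuous in total variation, and a mixture $\nu$ of the $P_s$ with rational $s$ dominates the family.

Fix $s<t$ and let $f=(p_t-p_s)/(p_t+p_s)$, with $0/0=0$. Put
\[
k=c(t-s),\qquad M=\sup_{r\in[s,t]}(P_rf^2)^{1/2},\qquad T=\int f^2(p_s+p_t)\,d\nu=P_tf-P_sf .
\]
By \eqref{crude}, $T\le kM$. Applying \eqref{crude} to $f^2$ and using $|f|\le1$, we get $M^2\le P_sf^2+kM\le2kM$. Hence $M\le2k$ and $\|\sqrt{p_t}-\sqrt{p_s}\|^2\le T\le2k^2$.

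The curve $g_s=\sqrt{p_s}$ is therefore Lipschitz, with constant $\sqrt2\,c$, in the Hilbert space $L^2(\nu)$. It is differentiable almost everywhere and is the integral of its derivative $g_s'$. At a point $s\in(0,1)$ of differentiability, divide \eqref{hyp} by $t-s$ and let $t\downarrow s$. This gives
\[
\Big|\int fg_s\,(2g_s'-Yg_s)\,d\nu\Big|\le c_1\|fg_s\|\quad\text{for all bounded Borel }f.
\]
The functions $fg_s$ are dense among the elements of $L^2(\nu)$ that vanish on $\{g_s=0\}$. On that set $g_s'=0$, because the right difference quotients are nonnegative there and the left ones are nonpositive. Hence $\|2g_s'-Yg_s\|\le c_1$, and
\[
\|g_1-g_0-\tfrac12Yg_0\|\le\tfrac12c_1+\tfrac12\sup_s\|Y(g_s-g_0)\|.
\]
To conclude, use the Lipschitz bound on $\{|Y|\le\delta\}$ and the triangle inequality on $\{|Y|>\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LAN}]
Fix $u$, and take $n$ so large that $\vt_0+D_nu\in\Theta$. For given $i$ and $x$, let $P_s$ be the law of $X_{h_i}-x$ when $X_0=x$ and the parameter is $\vt_0+sD_nu$. Let $Y=u\cdot\zeta_{n,i}(x,\cdot)$. By Theorem \ref{T:score} and \eqref{lind}, the hypotheses of Lemma \ref{L:hell} hold with $c_1=w_iR(x)o(1)$ and $c_2=w_iR(x)$. The lemma and \eqref{lind} give
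\[
\big\|\sqrt{p_1}-\sqrt{p_0}-\tfrac12Y\sqrt{p_0}\big\|\le w_iR(x)\big(\delta+o(1)\big),
\]
where $R$ does not depend on $\delta$. The left side does not depend on the dominating measure. We may therefore use densities with respect to $P_0+P_1$, chosen jointly measurable in $x$ and the increment. Denote them by $p_{0,i}$ and $p_{1,i}$ when $x=X_{t_i}$. Since $\delta$ is arbitrary, \eqref{weights} yields
\begin{equation}\label{DQM}
\sum_i\big\|\sqrt{p_{1,i}}-\sqrt{p_{0,i}}-\tfrac12u\cdot\zeta_{n,i}(X_{t_i},\cdot)\sqrt{p_{0,i}}\big\|^2\xrightarrow{\ \PP\ }0 .
\end{equation}

The rest is the classical argument. Put $Y_i=u\cdot\zeta_{n,i}(X_{t_i},\Delta_iX)$, $T_i=\sqrt{p_{1,i}/p_{0,i}}(\Delta_iX)-1$ and $c=u^\top Iu$. By Proposition \ref{P:CLT}, $\sum_i\E_iY_i^2\to c$ and the conditional Lindeberg condition holds. Hence $\sum_iY_i^2\to c$ and $\max_i|Y_i|\to0$ in probability. By \eqref{DQM},
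\[
\sum_i\E_i(T_i-Y_i/2)^2\xrightarrow{\ \PP\ }0,\qquad\sum_i\E_iT_i=-\frac12\sum_i\|\sqrt{p_{1,i}}-\sqrt{p_{0,i}}\|^2\xrightarrow{\ \PP\ }-\frac c8 .
\]
Lenglart's inequality then shows that $\sum_i(T_i-Y_i/2)^2$ and $\sum_i(T_i-\E_iT_i-Y_i/2)$ tend to zero in probability. It follows that
\[
\sum_iT_i=\tfrac12u\cdot Z_n-\tfrac c8+o_\PP(1),\qquad\sum_iT_i^2=\tfrac c4+o_\PP(1),\qquad\max_i|T_i|=o_\PP(1).
\]
By the Markov property, the log-likelihood ratio equals
\[
2\sum_i\log(1+T_i)=2\sum_iT_i-\sum_iT_i^2+o_\PP(1)=u\cdot Z_n-\tfrac c2+o_\PP(1).
\]
The convergence of $Z_n$ is part of Proposition \ref{P:CLT}.
\end{proof}

\subsection{Proof of Propositions \ref{P:explicit} and \ref{P:MC}}
In both proofs we use $\sum_iw_iR_i=O_\PP(\sqrt n)$, which follows from $\sum_iw_i\le\sqrt{2n}$.

For Proposition \ref{P:explicit}, let $f=\psi_h(\eta,x,\cdot-x)$. The derivatives of order $l\ge0$ of $\xi_h$ are $O(h^{-1/2}\epsilon_h^{1-l})$. Since $\sqrt h\le\epsilon_h\le1$, the derivatives of $f$ of orders $1$ to $2k+2$ are bounded by $R(x)h^{-1}\epsilon_h^{-2k}$. By Taylor's formula and the moments of $F$, each application of $\LL_\vt$ uses two derivatives and preserves polynomial growth. Thus $|\LL_\vt^{k+1}f(y)|\le R(x)R(y)h^{-1}\epsilon_h^{-2k}$. The iterated Dynkin formula gives
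\[
|m_h-\widetilde m_h|=\Big|\int_0^h\frac{(h-s)^k}{k!}\,\E_x^\vt\LL_\vt^{k+1}f(X_s)\,ds\Big|\le R(x)h^{k(1-2\beta)}.
\]
Hence $\sup_\Theta|\widetilde G_n-G_n|=O_\PP(\sqrt n\,\Delta_n^{k(1-2\beta)})=o_\PP(1)$.

For Proposition \ref{P:MC}, drive $X$ and its Euler scheme $X^{e}$ by the same noise. Lemma \ref{L:moments}, It\^o's isometry and Gronwall's lemma give $\E_x^\vt|X_h-X_h^e|^2\le R(x)h^2/K_n$. The function $\psi_h(\eta,x,\cdot)$ is Lipschitz with constant $R(x)/h$. Its values at the two increments thus differ by at most $R(x)K_n^{-1/2}$ in $L^2$. Given the data, and uniformly in $\vt$, the difference $\widetilde G_n(\vt)-G_n(\vt)$ therefore has mean $O_\PP(\sqrt{n/K_n})$ and variance at most $N_n^{-1}\sum_iw_i^2R_i$. Chebyshev's inequality and a union bound over $\Theta_n$ finish the proof. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
A\"it-Sahalia, Y., \& Jacod, J. (2007). Volatility estimators for discretely sampled L\'evy processes. \emph{Ann. Statist.} 35, 355--392.

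A\"it-Sahalia, Y., \& Jacod, J. (2008). Fisher's information for discretely sampled L\'evy processes. \emph{Econometrica} 76, 727--761.

Amorino, C., \& Gloter, A. (2020). Contrast function estimation for the drift parameter of ergodic jump diffusion process. \emph{Scand. J. Stat.} 47, 279--346. arXiv:1807.08965.

Amorino, C., \& Gloter, A. (2021). Joint estimation for volatility and drift parameters of ergodic jump diffusion processes via contrast function. \emph{Stat. Inference Stoch. Process.} 24, 61--148. arXiv:1910.11602.

Bakry, D., Gentil, I., \& Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

Bibby, B. M., \& S\o rensen, M. (1995). Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1, 17--39.

Cheng, Y. (2026). Debiased parametric inference for regime-switching jump diffusions with infinite variation jumps. arXiv:2606.31057.

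Gloter, A., Loukianova, D., \& Mai, H. (2018). Jump filtering and efficient drift estimation for L\'evy-driven SDEs. \emph{Ann. Statist.} 46, 1445--1480.

Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 711--737.

Hall, P., \& Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Jacod, J., \& Todorov, V. (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. \emph{Ann. Statist.} 42, 1029--1069.

Jakobsen, N. M., \& S\o rensen, M. (2019). Estimating functions for jump-diffusions. \emph{Stochastic Process. Appl.} 129. arXiv:1709.00232.

Jeganathan, P. (1982). On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a A} 44, 173--212.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Stat.} 24, 211--229.

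Kohatsu-Higa, A., Nualart, E., \& Tran, N. K. (2017). LAN property for an ergodic diffusion with jumps. \emph{Statistics} 51. arXiv:1506.00776.

Kunita, H. (2019). \emph{Stochastic Flows and Jump-Diffusions}. Springer.

Masuda, H. (2007). Ergodicity and exponential $\beta$-mixing bounds for multidimensional diffusions with jumps. \emph{Stochastic Process. Appl.} 117, 35--56. Erratum: 119 (2009), 676--678.

Merton, R. C. (1976). Option pricing when underlying stock returns are discontinuous. \emph{J. Financial Econ.} 3, 125--144.

Ogihara, T., \& Uehara, Y. (2023). Local asymptotic normality for ergodic jump-diffusion processes via transition density approximation. \emph{Bernoulli} 29, 2342--2366. arXiv:2105.00284.

Shimizu, Y. (2006). M-estimation for discretely observed ergodic diffusion processes with infinitely many jumps. \emph{Stat. Inference Stoch. Process.} 9, 179--225.

Shimizu, Y., \& Yoshida, N. (2006). Estimation of parameters for diffusion processes with jumps from discrete observations. \emph{Stat. Inference Stoch. Process.} 9, 227--277.

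S\o rensen, M. (2024). Efficient estimation for ergodic diffusion processes sampled at high frequency. Preprint.

Tran, N. K., \& Ngo, H.-L. (2023). LAMN property for jump diffusion processes with discrete observations on a fixed time interval. \emph{J. Statist. Plann. Inference} 225.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.\par}

\appendix
\section{Appendix}
\subsection{Proof of Theorem \ref{T:score}}
Since $\rho\le1$, the Poisson measures for all $\theta$ can be obtained by thinning a single one. With this coupling, $(X_h,S^\vt)$ is continuous in $\vt$ in $L^2$, so the integrands in \eqref{key} are measurable in $s$.

In Steps 1 to 4 we assume in addition that $f\in C_b^\infty$, and that $b,a,\gamma$ are $C^\infty$ in $x$ with derivatives of every order $\ge1$ bounded on $\Theta\times\R^d$. We use the following classical consequence of the differentiability of the flow (Kunita, 2019, Chapters 3 and 4). The function $v(s,y)=\E_y^\vt f(X_{h-s})$ has bounded continuous $y$-derivatives of all orders on $[0,h]\times\R^d$, with bounds uniform in $\vt$, and
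\[
\DD v=0,\qquad\text{where }\DD=\partial_s+\LL_\vt .
\]
As $X$ has moments of all orders, the local martingales below are true martingales. The constants in Steps 2 to 4 depend only on those of Assumptions 1 to 3, and the lower bound on $\gamma^\top\gamma$ is not used.

We write $v_k=\nabla^kv$ and $\delta_zg(y)=g(y+\gamma(y)z)-g(y)$. Inside expectations, functions of $(s,y)$ are evaluated at $(s,X_s)$.

\medskip\noindent\emph{Step 1: the derivative in the parameter.}
It\^o's formula under the parameter $\vt'$ gives
\[
\E_x^{\vt'}f(X_h)-\E_x^\vt f(X_h)=\int_0^h\E_x^{\vt'}\big[(\LL_{\vt'}-\LL_\vt)v\big]ds .
\]
We have $|\delta_zv-\gamma z\cdot v_1|\le C_fR(y)|z|$ and $\int|z|(\bar\ell+\bar\ell^2)dF<\infty$. Hence $\vt'\mapsto\LL_{\vt'}v(s,y)$ has a gradient that is bounded and Lipschitz with constant $C_fR(y)$. In particular $\vt\mapsto\E_x^\vt f(X_h)$ is Lipschitz. The gradient is continuous in $y$, and the law of $X_s$ is weakly continuous in the parameter, with bounded moments. Letting $\vt'\to\vt$, we obtain
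\begin{align}
\nabla_\theta\E_x^\vt f(X_h)&=\int_0^h\E_x^\vt\Big[B(\theta,X_s)^\top v_1+\int\delta_zv\;\ell(\theta,z)F_\theta(dz)\Big]ds,\label{dtheta}\\
\partial_{\sigma_j}\E_x^\vt f(X_h)&=\frac12\int_0^h\E_x^\vt\big[\partial_{\sigma_j}A(\sigma,X_s):v_2\big]ds .\label{dsigma}
\end{align}
Until the end of Step 4 we fix $\vt$ and $x$, write $\E$ for $\E_x^\vt$, and drop the parameter from the coefficients. Put $\|f\|^2=\E f^2(X_h)$. We shall prove
\begin{equation}\label{diffform}
\big|\Lambda_h^{-1}\nabla_\vt\E f(X_h)-\E[f(X_h)S^\vt]\big|\le R(x)h^{1/4}\|f\| .
\end{equation}
Integrating \eqref{diffform} along the segment from $\vt$ to $\vt'$ gives \eqref{key}.

\medskip\noindent\emph{Step 2: energy estimates.}
The carr\'e du champ is
\[
\Gamma(g,\tilde g)=\nabla g^\top A\,\nabla\tilde g+\int\delta_zg\,\delta_z\tilde g\,F_\theta(dz),
\]
so that $\DD(g\tilde g)=g\DD\tilde g+\tilde g\DD g+\Gamma(g,\tilde g)$. For tensors we sum over the components. Put $\Gamma_k=\Gamma(v_k,v_k)$. By Assumption 2,
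\begin{equation}\label{ell}
\lambda|v_{k+1}|^2\le\Gamma_k .
\end{equation}
Let $c_j=\partial_j\gamma(y)z$ and $c_{jl}=\partial_{jl}\gamma(y)z$. Differentiating the generator gives
\[
\partial_j\LL g=\LL\partial_jg+\LL_jg,\qquad\partial_{jl}\LL g=\LL\partial_{jl}g+\LL_j\partial_lg+\LL_l\partial_jg+\LL_{jl}g,
\]
where
\begin{align*}
\LL_jg&=\partial_jb\cdot\nabla g+\tr(\partial_ja^\top\nabla^2g\,a)+\int c_j\cdot\delta_z\nabla g\;dF_\theta,\\
\LL_{jl}g&=\partial_{jl}b\cdot\nabla g+\tr(\partial_{jl}a^\top\nabla^2g\,a)+\tr(\partial_ja^\top\nabla^2g\,\partial_la)
+\int\big[c_{jl}\cdot\delta_z\nabla g+c_j^\top(\nabla^2g+\delta_z\nabla^2g)c_l\big]dF_\theta .
\end{align*}
The undifferentiated coefficient $a$, which may be unbounded, occurs only in the product $\nabla^2g\,a$, and $|\nabla^2g\,a|^2\le\Gamma(\nabla g,\nabla g)$. In the integrals we use the Cauchy--Schwarz inequality, the bound $|c_j|+|c_{jl}|\le C|z|$, and $\int(|z|^2+|z|^4)dF<\infty$. Since $\DD v=0$, these facts and \eqref{ell} give
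\begin{equation}\label{comm}
|\DD v_k|^2\le C(\Gamma_0+\dots+\Gamma_k),\qquad k=1,2 .
\end{equation}
By \eqref{ell}, \eqref{comm} and Young's inequality,
\begin{equation}\label{bochner}
\DD|v_k|^2=\Gamma_k+2v_k\cdot\DD v_k\ge\tfrac12\Gamma_k-C\sum_{l<k}\Gamma_l,\qquad k=1,2 .
\end{equation}
Let $\mathcal E_k=\int_0^h(h-s)^k\,\E\Gamma_k\,ds$. It\^o's formula gives the representation
\begin{equation}\label{repr}
f(X_h)=v(0,x)+\int_0^hv_1^\top a(X_s)\,dW_s+\int_0^h\!\!\int\delta_zv(s,X_{s-})\,\tilde\mu(ds,dz),
\end{equation}
so $\mathcal E_0=\operatorname{Var}f(X_h)\le\|f\|^2$. For $k=1,2$, we have $\E\DD|v_k|^2=\frac d{ds}\E|v_k|^2$. An integration by parts and \eqref{ell} give
\[
\int_0^h(h-s)^k\,\E\DD|v_k|^2ds\le k\int_0^h(h-s)^{k-1}\E|v_k|^2ds\le\frac k\lambda\,\mathcal E_{k-1}.
\]
Combining this with \eqref{bochner} and $h\le1$, we get $\mathcal E_k\le C\sum_{l<k}\mathcal E_l$. Therefore
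\begin{equation}\label{energy}
\mathcal E_0+\mathcal E_1+\mathcal E_2\le C\|f\|^2,\qquad\int_0^h\E|v_1|^2ds\le C\|f\|^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the $\theta$-components.}
Let $S^{(1)}$ be the first block of $S^\vt$. By \eqref{repr} and It\^o's isometry,
\[
\sqrt h\,\E[f(X_h)S^{(1)}]=\int_0^h\E\Big[B(x)^\top A(x)^{-1}a(x)a(X_s)^\top v_1+\int\delta_zv\;\ell\,dF_\theta\Big]ds .
\]
The jump term is the same as in \eqref{dtheta}. The matrix $B(y)^\top-B(x)^\top A(x)^{-1}a(x)a(y)^\top$ vanishes at $y=x$. By Lemma \ref{L:moments}, its value at $y=X_s$ has $L^2$ norm at most $R(x)\sqrt s$. So the last display differs from \eqref{dtheta} by at most
\[
R(x)\int_0^h\sqrt s\,(\E|v_1|^2)^{1/2}ds\le R(x)\,h\,\|f\|,
\]
where we used \eqref{energy}. Dividing by $\sqrt h$ gives the first block of \eqref{diffform}.

\medskip\noindent\emph{Step 4: the $\sigma$-components.}
Fix $j\le q$ and let $S^{(2)}_j$ be the corresponding component of $S^\vt$. Define
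\[
M_1(y)=\partial_{\sigma_j}A(y),\qquad M_2(y)=M_1(x)A(x)^{-1}a(x)a(y)^\top,\qquad\phi_l(s)=\E[M_l(X_s):v_2].
\]
Since $M_1(x)=M_2(x)$, the values $\phi_1(0)$ and $\phi_2(0)$ coincide. We call this value $\phi_0$. By the product rule,
\[
\phi_l'(s)=\E\big[\LL M_l:v_2+M_l:\DD v_2+\Gamma(M_l,v_2)\big].
\]
The functions $M_l$, $\LL M_l$ and $\Gamma(M_l,M_l)$ are bounded by $R(x)R(y)$. Hence \eqref{ell} and \eqref{comm} give $|\phi_l'|\le R(x)(\E[\Gamma_0+\Gamma_1+\Gamma_2])^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{energy},
\begin{equation}\label{phi}
\int_0^h|\phi_l(s)-\phi_0|\,ds\le\int_0^h(h-s)|\phi_l'(s)|\,ds\le R(x)\sqrt h\,\|f\| .
\end{equation}
With $l=1$, this and \eqref{dsigma} give
\begin{equation}\label{half}
\Big|\partial_{\sigma_j}\E f(X_h)-\frac h2\phi_0\Big|\le R(x)\sqrt h\,\|f\|.
\end{equation}

It remains to compare $\E[f(X_h)S_j^{(2)}]$ with $\frac h2\phi_0$. Let $Y_s=a(x)W_s$ and $H=H_j(x)$. By It\^o's formula, $S_j^{(2)}=h^{-1}\int_0^hY_s^\top H\,dY_s$. So \eqref{repr} yields
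\[
\E[f(X_h)S_j^{(2)}]=\frac1h\int_0^h\E\big[Y_s^\top Ha(x)a(X_s)^\top v_1\big]ds .
\]
By Lemma \ref{L:moments} with $k=4$, the $L^2$ norm of $|Y_s|\,|a(X_s)-a(x)|$ is at most $R(x)s^{3/4}$. Replacing $a(X_s)$ by $a(x)$ therefore costs at most $R(x)h^{1/4}\|f\|$, by \eqref{energy}. Next, It\^o's product formula gives
\[
\frac d{ds}\E[Y_s^\top HA(x)v_1]=\phi_2(s)+\E[Y_s^\top HA(x)\DD v_1].
\]
Since $Y_0=0$, it follows that
\[
\frac1h\int_0^h\E[Y_s^\top HA(x)v_1]\,ds=\frac1h\int_0^h(h-s)\phi_2(s)\,ds+\frac1h\int_0^h(h-s)\,\E[Y_s^\top HA(x)\DD v_1]\,ds .
\]
By \eqref{phi}, the first term on the right is within $R(x)\sqrt h\|f\|$ of $\frac h2\phi_0$. By \eqref{comm} and \eqref{energy}, the second is at most
\[
R(x)h^{-1/2}\Big(\int_0^h(h-s)\,ds\Big)^{1/2}(\mathcal E_0+\mathcal E_1)^{1/2}\le R(x)\sqrt h\,\|f\|.
\]
Together with \eqref{half}, this proves \eqref{diffform}.

\medskip\noindent\emph{Step 5: removal of the extra smoothness.}
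Convolve $b,a,\gamma$ in $x$ with a smooth probability density supported in a ball of radius $\varepsilon$ about the origin. The new coefficients have the extra smoothness and are uniformly within $C\varepsilon$ of the old ones. For small $\varepsilon$ they satisfy Assumptions 1 and 2 with constants that do not depend on $\varepsilon$. Thus \eqref{key} holds for them with a fixed $R$.

Let $\varepsilon\to0$. For each parameter, the corresponding $X_h$ converges in $L^2$ by Gronwall's lemma. The corresponding $S^\vt$ also converges in $L^2$, because the coefficients and their parameter derivatives converge at $x$. Dominated convergence gives \eqref{key} for the original model and $f\in C_b^\infty$.

Finally, let $P_s$ be the law of $X_h$ under $\E_x^{\vt_s}$. Both sides of \eqref{key} are continuous in $f$ for the norm of $L^2(P_0+P_1+\int_0^1P_s\,ds)$, and $C_b^\infty$ is dense in this space. \qed

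\subsection{Proof of limit theorems}\label{A:limit}
\begin{proof}[Proof of Proposition \ref{P:LLN}]
Let $g$ first be bounded and Lipschitz. By Lemma \ref{L:moments}, the average in (i) differs from $t_n^{-1}\int_0^{t_n}g(X_s)ds$ by $O(\Delta_n^{1/2})$ in $L^1$, so (i) follows from Assumption 4. Statement (ii) is then \eqref{S2}. Assumption 4, applied to $|x|^k\wedge M$, shows that $\pi$ has moments of all orders. For a general $g$, there is a $k$ such that, for every $\varepsilon>0$, some bounded Lipschitz $\tilde g$ satisfies $|g-\tilde g|\le\varepsilon(1+|x|)^k$. The uniform moment bounds conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:psi}]
We write $\E$ for $\E_x^\vt$, $\|\cdot\|_k$ for the corresponding $L^k$ norm, $\epsilon=\epsilon_h$, $r=r_h$, $\kappa=\kappa(r_h)$ and $\xi=\xi_h(X_h-x)$. The bounds are uniform in $\vt$ because $F_\theta\le F$.

\medskip\noindent\emph{The Gaussian part.}
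The map $\tau_\epsilon=\epsilon\tau(\cdot/\epsilon)$ satisfies $|\tau_\epsilon(y+y')-\tau_\epsilon(y)|\le C(|y'|\wedge\epsilon)$ and $|\tau_\epsilon(y)-y|\le C|y|^2/\epsilon$. The decomposition in Lemma \ref{L:moments} gives
\begin{equation}\label{xiN}
|\xi-N|\le C\frac{\sqrt h}\epsilon|N|^2+C\,\frac{|\varrho_h|\wedge\epsilon}{\sqrt h}+R(x)\,\frac{|L_h|\wedge\epsilon}{\sqrt h}.
\end{equation}
The first term has $L^4$ norm at most $R(x)\sqrt h/\epsilon$. The second has fourth moment at most $Ch^{-2}\epsilon^2\E|\varrho_h|^2\le R(x)\epsilon^2$.

For the third, we split $L_h$ into three parts. The first part is the compensated sum of the jumps of size at most $\epsilon$. The second is the sum of the larger jumps, which is nonzero with probability at most $hF(|z|>\epsilon)$. The third is the compensator of the larger jumps, of size at most $Ch/\epsilon$. The moment formulas for Poisson integrals give
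\begin{align*}
h^{-1}\E(|L_h|\wedge\epsilon)^2&\le C\Big[\int(|z|\wedge\epsilon)^2dF+\frac h{\epsilon^2}\Big],\\
h^{-2}\E(|L_h|\wedge\epsilon)^4&\le C\Big[\frac1h\int(|z|\wedge\epsilon)^4dF+\Big(\int_{|z|\le\epsilon}|z|^2dF\Big)^2+\frac{h^2}{\epsilon^4}\Big].
\end{align*}
By $A_\epsilon$, we conclude that
\begin{equation}\label{xiconv}
\|\xi-N\|_2\le R(x)\omega(h),\qquad\text{and}\qquad\|\xi-N\|_4\le R(x)\omega(h)\ \text{ if }q\ge1 .
\end{equation}

\medskip\noindent\emph{The jump part, in case (b).}
Let $g_0$ be $\ell(\theta,\cdot)$ or $\bar\ell$, and put $g=g_0\chi_r$. We claim that
\begin{equation}\label{jumpconv}
\Big\|g\big(\gamma^+(x)(X_h-x)\big)-\int_0^h\!\!\int g_0\,d\tilde\mu\Big\|_2\le R(x)\sqrt h\,\omega(h).
\end{equation}
Let $\delta=h^{1/8}$, so that $\delta<1/r$ for small $h$. Let $z_1,\dots,z_\nu$ be the jumps of $L$ on $[0,h]$ that are larger than $\delta$. The Poisson variable $\nu$ has mean at most $Ch\delta^{-2}=Ch^{3/4}$. By Lemma \ref{L:moments},
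\[
\gamma^+(x)(X_h-x)=\sum_{k\le\nu}z_k+V+\gamma^+(x)\varrho_h,\qquad V=\gamma^+(x)a(\sigma,x)W_h+L_h-\sum_{k\le\nu}z_k .
\]
The variable $V$ is independent of $(\nu,z_1,\dots,z_\nu)$. It satisfies $\E|V|^2\le R(x)h$ and
\[
\E|V|^4\le R(x)\big(h^2+h\delta^2+(h/\delta)^4\big)\le R(x)h^{5/4}.
\]
Dropping $\gamma^+(x)\varrho_h$ from the argument of $g$ costs at most $R(x)\kappa h$ in $L^2$.

Now consider $T=g(\sum_kz_k+V)-\sum_kg(z_k)$. If $\nu=0$, then $|T|^2\le\kappa^2r^4|V|^4$, because $g$ vanishes on $\{|z|\le1/r\}$. If $\nu=1$, then $|T|\le\kappa|V|$. If $\nu\ge2$, then $|T|\le\kappa(\nu+1)$. Therefore
\[
\E|T|^2\le R(x)\kappa^6\big(h^{5/4}+h^{7/4}+h^{3/2}\big)\le R(x)\,h\,\omega(h).
\]
Finally, $\sum_kg(z_k)=\int_0^h\int g\,d\mu$, and
\[
\int_0^h\!\!\int g\,d\mu-\int_0^h\!\!\int g_0\,d\tilde\mu=\int_0^h\!\!\int g_0(\chi_r-1)\,d\tilde\mu+h\int g\,dF_\theta .
\]
The first term on the right has $L^2$ norm at most $\sqrt h\,\|\bar\ell(1-\chi_r)\|_{L^2(F)}$, which is $o(\sqrt h)$ by dominated convergence. The second is at most $h\|\bar\ell\|_{L^2(F)}F(|z|>1/r)^{1/2}\le Chr=o(\sqrt h)$. This proves \eqref{jumpconv}.

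\medskip\noindent\emph{Conclusion.}
Comparing \eqref{score} with \eqref{psi}, we see that \eqref{xiconv} and \eqref{jumpconv} give \eqref{psi1} for $\eta=\vt$. The Lipschitz bound in \eqref{psi2} holds with
\[
K_h(x,y)=R(x)\big(1+|\xi_h(y)|+1_{\{q\ge1\}}|\xi_h(y)|^2\big)+h^{-1/2}(\bar\ell\chi_r)(\gamma^+(x)y).
\]
Its second moment is at most $R(x)$, by \eqref{xiconv} and by \eqref{jumpconv} with $g_0=\bar\ell$. The general case of \eqref{psi1} follows from the case $\eta=\vt$ and \eqref{psi2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:CLT}]
As $S^{\vt_0}$ is centered, \eqref{psi1} gives $|m_h(\vt_0,\vt_0,x)|\le R(x)\omega(h)$. A second use of \eqref{psi1} bounds the first term of \eqref{lind}.

For the second term, let $S'$ be $S^\vt$ with $\ell$ replaced by $\ell\,1_{\{\bar\ell\le t_n^{1/4}\}}$ in the Poisson integral. Then $\E_x^\vt|S^\vt-S'|^2\le\int_{\{\bar\ell>t_n^{1/4}\}}\bar\ell^2dF\to0$, and
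\[
\E_x^\vt|D_{n,i}S'|^4\le R(x)w_i^4+Ct_n^{-2}\big(h_it_n^{1/2}+h_i^2\big)\le w_i^2R(x)\,o(1).
\]
For any vectors $y,y'$ we have $|y+y'|^21_{\{|y+y'|>\delta\}}\le4|y'|^2+16|y|^4/\delta^2$. Taking $y=D_{n,i}S'$ and $y'=\zeta-y$ completes the proof of \eqref{lind}.

By \eqref{lind} and \eqref{weights}, the sum of the conditional covariances equals $\sum_iD_{n,i}J(\vt_0,X_{t_i})D_{n,i}+o_\PP(1)$, which tends to $I$ by Proposition \ref{P:LLN}. The same two bounds give the conditional Lindeberg condition. The martingale central limit theorem (Hall \& Heyde, 1980, Corollary 3.1) yields $Z_n\to N(0,I)$ in law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:equi}]
We split $Y_{n,i}$ according to whether $K_{n,i}>1$ or $K_{n,i}\le1$, and center each part. The first parts contribute at most
\[
|\eta-\vt_0|\sum_i\big(K_{n,i}^2+\E_iK_{n,i}^2\big),
\]
and this sum has bounded expectation by \eqref{weights}.

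Let $M_n(\eta)$ be the sum of the centered second parts. For $k\ge2$, Rosenthal's inequality for martingales (Hall \& Heyde, 1980, Theorem 2.12) and \eqref{weights} give
\[
\E|M_n(\eta)-M_n(\eta')|^k\le C_k|\eta-\eta'|^k\Big[\E\Big(\sum_i\E_iK_{n,i}^2\Big)^{k/2}+\sum_i\E K_{n,i}^2\Big]\le C_k'|\eta-\eta'|^k .
\]
Extend $M_n$ to a cube containing $\Theta$ by composing it with the projection onto $\Theta$. For $k>2(p+q)$, Kolmogorov's continuity criterion bounds the expectation of the $\frac12$-H\"older seminorm of $M_n$, uniformly in $n$. Since $M_n(\vt_0)=0$, the lemma follows.
\end{proof}

\end{document}
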